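\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short convergence proof for single-atom synchronization feedbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirrahimi and Rouchon introduced two feedback loops that tune a laser to a single atom from the times of the detector clicks, one for a two-level atom and one for a $\Lambda$-system. They showed that the asymptotic mean-square detuning is $O(\epsilon^2)$, where $\epsilon$ is the size of the modulation. We give a short and elementary proof of both theorems. The mean correction is obtained by integrating by parts along the linear no-jump equation, so the asymptotic regime of the nonlinear dynamics is never needed. The proof works for every dead time, zero included, and for every positive detection efficiency, as these authors conjectured.
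\end{abstract}

\section{Introduction}\label{sec:intro}

An atomic frequency standard keeps an oscillator at resonance with an atomic transition. When many atoms are probed, the detector delivers a continuous signal, and the resonance can be tracked by modulation and demodulation, that is, by extremum seeking~\cite{AK}. A single atom delivers only discrete events~\cite{PST}, whose statistics carry the spectroscopic information~\cite{CD}. Mirrahimi and Rouchon~\cite{MR} observed that these events can be demodulated one at a time: at each click, the detuning is shifted by a small multiple of a sinusoid evaluated at the time of the click. Their scheme is taken up again in the lectures~\cite{MRlect} and, for $V$- and $\Lambda$-systems, in~\cite{MSR}. (We have not had the full texts of these two later works at hand, and our comparisons are with~\cite{MR}.)

The two main theorems of~\cite{MR} bound the mean-square detuning for two kinds of atoms. Both assume perfect detection and a long dead time $T$ between clicks, which lets the nonlinear no-jump dynamics settle before a correction is made. Most of the work goes into describing that asymptotic regime. For the two-level atom, a periodic orbit is obtained by averaging and expanded to third order. For the $\Lambda$-system, the argument combines Kapitsa's method, explicit equilibria on the Bloch sphere, a contraction analysis and the Poincar\'e--Bendixson theorem.

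The purpose of this paper is to prove the same bounds without any of these steps. Two observations make this possible. First, the mean correction produced by a jump is the integral of a quadratic form along a \emph{linear} differential equation, and can be estimated by integration by parts. Second, nothing needs to be known about this correction when the detuning is already $O(\epsilon)$. First-order estimates are then enough, and the delicate region near the dark resonance is avoided. Since we never wait for a transient to die out, the dead time is arbitrary, and missed photons cost only a geometric sum. This proves the extension conjectured at the end of~\cite{MR}.

The tools are classical. The description of the waiting time by a non-normalized wave function goes back to~\cite{CD,DCM}. Differentiating a cross term to control an undamped variable is the basic device of hypocoercivity~\cite{V}. The stochastic step is a Foster--Lyapunov argument~\cite{MT} with a dead zone, as in adaptive control~\cite{PN}. From~\cite{MR} we keep the idea of a contracting recursion for a second moment; our invariant disc is also a variant of an invariant hemisphere found there. No result from these works is used in the proofs.

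Sections~\ref{sec:two} and~\ref{sec:lam} present the two systems, their feedbacks and the two theorems. Section~\ref{sec:common} reduces both theorems to an estimate on a single jump. That estimate is proved in section~\ref{sec:prooftwo} for the two-level atom and in section~\ref{sec:prooflam} for the $\Lambda$-system.

Throughout, $a\sim\epsilon^p$ means that $a/\epsilon^p$ stays in a fixed compact subinterval of $(0,\infty)$. The constants in $O(\cdot)$, and the required smallness of $\epsilon$, depend only on these intervals and on the fixed parameters: $(C,\omega)$ for the two-level atom, $(C,\alpha)$ for the $\Lambda$-system. In particular they do not depend on time, on the detuning, on $T$ or on the efficiencies. A star denotes complex conjugation.

\section{The two-level system}\label{sec:two}

\subsection{Monte-Carlo trajectories}

Both models of~\cite{MR} are specified by a Hamiltonian $H$ and a vector $\ket\ell$ in a two-dimensional Hilbert space. Jumps occur at the rate $\bra\ell\rho\ket\ell$, and between them the density matrix obeys
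\begin{equation}\label{eq:rho}
\frac{d\rho}{dt}=-i[H,\rho]-\frac12\big\{\ket\ell\bra\ell,\rho\big\}+\bra\ell\rho\ket\ell\,\rho .
\end{equation}
For an atom with ground state $\ket g$, excited state $\ket e$ and detuning $\Delta$,
\begin{equation}\label{eq:two}
H=\frac\Delta2\sigma_z+\bar u\,\sigma_x+\bar v\cos(\omega t)\,\sigma_y,\qquad \ket\ell=\ket e ,
\end{equation}
with $\sigma_z=\ket e\bra e-\ket g\bra g$, $\sigma_x=\ket e\bra g+\ket g\bra e$ and $\sigma_y=-i\ket e\bra g+i\ket g\bra e$. A jump puts the atom in $\ket g$. It produces a click with probability $\eta\in(0,1]$, independently of the past.

\subsection{The synchronization feedback}\label{ssec:feedback}

The design parameters are a bound $C>0$, a gain $\delta>0$ and a dead time $T\ge0$. The loop starts from any atomic state and any detuning with $|\Delta_0|\le C$. A timer $S$ measures the time since the last click, or since the start. A click arriving at a time $t$ when $S>T$ triggers the update
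\begin{equation}\label{eq:update}
\Delta_{N+1}=
\begin{cases}
\Delta_N-\delta\,\xi(t)&\text{if }|\Delta_N-\delta\,\xi(t)|\le C,\\
C&\text{otherwise.}
\end{cases}
\end{equation}
The other clicks only reset the timer. For the two-level system, $\xi(t)=\sin(\omega t)$.

\subsection{Formal result}

The case $\eta=1$, $T$ large of the following statement is the theorem of~\cite[section~2.4]{MR}.

\begin{theorem}\label{thm:two}
Fix $C,\omega>0$ with $4C^2+1<4\omega^2$, and let $\bar u,\bar v\sim\epsilon$ and $\delta\sim\epsilon^2$. For $\epsilon$ small enough, any $T\ge0$ and any $\eta\in(0,1]$, all the updates occur in finite time almost surely, and
$$
\limsup_{N\to\infty}\EE(\Delta_N^2)=O(\epsilon^2).
$$
\end{theorem}

\section{The $\Lambda$-system}\label{sec:lam}

\subsection{Monte-Carlo trajectories}

After elimination of its excited level, the $\Lambda$-system lives on the span of two ground states $\ket{g_1}$, $\ket{g_2}$. Its bright and dark states are
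$$
\ket b=\cos\alpha\ket{g_1}+\sin\alpha\ket{g_2},\qquad
\ket d=-\sin\alpha\ket{g_1}+\cos\alpha\ket{g_2},
$$
and it follows~\eqref{eq:rho} with
\begin{equation}\label{eq:lam}
H=\frac\Delta2\big(\ket{g_2}\bra{g_2}-\ket{g_1}\bra{g_1}\big),\qquad
\ket\ell=\ket b+i\epsilon\cos(\omega t)\ket d .
\end{equation}
A jump leads to $\ket{g_j}$ with a fixed probability $\gamma_j/\gamma$, where $\gamma=\gamma_1+\gamma_2$, and is then detected with probability $\eta_j\in(0,1]$. Thus each jump again produces a click independently of the past, now with probability $\eta=(\gamma_1\eta_1+\gamma_2\eta_2)/\gamma$.

\subsection{The synchronization feedback}

The loop is that of subsection~\ref{ssec:feedback}, with $\xi(t)=\sin(2\alpha)\cos(\omega t)$.

\subsection{Formal result}

The case $\eta_1=\eta_2=1$, $T$ large of the following statement is the theorem of~\cite[section~3.4]{MR}.

\begin{theorem}\label{thm:lam}
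Fix $0<\alpha<\pi/2$ and $0<C<1/2$, and let $1/\omega\sim\epsilon^2$ and $\delta\sim\epsilon^3$. For $\epsilon$ small enough, any $T\ge0$ and any $\eta_1,\eta_2\in(0,1]$, all the updates occur in finite time almost surely, and
$$
\limsup_{N\to\infty}\EE(\Delta_N^2)=O(\epsilon^2).
$$
\end{theorem}

\begin{remark}
Our sign for $\ket d$ is the one attached in~\cite{MR} to the equation to which their theorem refers. The opposite vector appears earlier in their derivation of the model. With that choice, the sign of $\xi$ must be reversed as well.
\end{remark}

\section{Reduction to a single jump}\label{sec:common}

\subsection{The linear no-jump equation}

Freeze $\Delta$, and suppose that the atom is in the pure state $\psi(s)$, of norm $1$, at time $s$. Solve
\begin{equation}\label{eq:psi}
\psi'=-iH\psi-\tfrac12\langle\ell|\psi\rangle\,\ell
\end{equation}
and put $P=\|\psi\|^2$, so that $P'=-|\langle\ell|\psi\rangle|^2$. Then $\rho=\ket\psi\bra\psi/P$ solves~\eqref{eq:rho}, and the jump rate is $-P'/P$. Hence the time $\tau$ of the next jump exceeds $t$ with probability $P(t)$, and it has the density $|\langle\ell|\psi\rangle|^2$. From now on, $\int$ stands for $\int_s^\infty dt$.

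Call $\psi(s)$ \emph{reachable} if it is obtained from a post-jump state ($\ket g$, or one of the $\ket{g_j}$) by the no-jump evolution with detuning $\Delta$ on some interval $[s_0,s]$, $s_0\le s$. We shall check two properties, the second one for suitable $r,\mu>0$.
\begin{enumerate}
\item[(A)] For $|\Delta|\le C$, no nonzero solution of~\eqref{eq:psi} has $\langle\ell|\psi\rangle=0$ throughout an interval of length $2\pi/\omega$.
\item[(B)] For $r\le|\Delta|\le C$ and every reachable $\psi(s)$, one has $\Delta\,\EE\,\xi(\tau)\ge\mu\Delta^2$.
\end{enumerate}
By (A), the propagator of~\eqref{eq:psi} over one period shortens every nonzero vector, so its norm is less than $1$. Therefore $P$ decays exponentially and $\tau$ is almost surely finite; by linearity, this holds for mixed states too. The decay justifies all the integrations up to infinity below, and its rate plays no role.

Reachable states are located by an \emph{invariant disc}. In both systems, the ratio $q=x/y$ of two coordinates of $\psi$ satisfies
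\begin{equation}\label{eq:disc}
q'=-\big(\tfrac12+i\nu\big)q+G(t,q),\qquad \nu\in\mathbb R .
\end{equation}
If $|G|<R/2$ on the circle $|q|=R$, then $(|q|^2)'=-R^2+2\re(q^*G)<0$ on that circle. Since $\psi$ never vanishes, the inequality $|x|\le R|y|$ is then preserved forward in time.

\subsection{Evolution of the detuning}

\begin{lemma}\label{lem:loop}
Assume \textup{(A)}, \textup{(B)} and $2\mu\delta\le1$. Then all the updates occur in finite time almost surely, and
$$
\limsup_{N\to\infty}\EE(\Delta_N^2)\le 2r^2+\delta/\mu .
$$
\end{lemma}

\begin{proof}
Let $t_N$ be the time of the $N$th update, $t_0$ being the starting time. Let $\theta_0\ge t_N$ be the first time when $S=T$. It is almost surely finite: the jump rate is at most $2$, so each window of length $T$ is free of jumps with conditional probability at least $e^{-2T}$. Let $\theta_1<\theta_2<\cdots$ be the jumps after $\theta_0$, which are finite by (A). The next update $t_{N+1}$ is the first of them to be detected, so it is finite too.

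Let $N\ge1$, and let $\FF_k$ be the history up to $\theta_k$, undetected jumps included. Let $E_k\in\FF_{k-1}$ be the event that $\theta_1,\dots,\theta_{k-1}$ are all missed; given $\FF_0$, it has probability $(1-\eta)^{k-1}$. On $E_k$, the state at $\theta_{k-1}$ is reachable for $\Delta_N$, and the detuning stays equal to $\Delta_N$ until $\theta_k$. So when $|\Delta_N|\ge r$, property (B) gives
\begin{equation}\label{eq:mix}
\Delta_N\,\EE\big(\xi(t_{N+1})\,|\,\FF_0\big)
=\sum_{k\ge1}\eta\,\EE\Big(\mathbf 1_{E_k}\,\Delta_N\,\EE\big(\xi(\theta_k)\,|\,\FF_{k-1}\big)\,\Big|\,\FF_0\Big)
\ge\mu\Delta_N^2 .
\end{equation}
(For perfect detection, only the term $k=1$ is present.)

Now take $V(\Delta)=\max(|\Delta|-r,0)^2$. This function is nondecreasing in $|\Delta|$, and $V'$ is $2$-Lipschitz. In both cases of~\eqref{eq:update} we have $|\Delta_{N+1}|\le|\Delta_N-\delta\xi(t_{N+1})|$, and $|\xi|\le1$. Hence
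$$
V(\Delta_{N+1})\le V(\Delta_N)-\delta\,V'(\Delta_N)\,\xi(t_{N+1})+\delta^2 .
$$
Moreover $V'(\Delta_N)\,\EE(\xi(t_{N+1})|\FF_0)\ge2\mu V(\Delta_N)$. Indeed, this follows from~\eqref{eq:mix} if $|\Delta_N|\ge r$, and both sides vanish otherwise. Thus
$$
\EE\,V(\Delta_{N+1})\le(1-2\mu\delta)\,\EE\,V(\Delta_N)+\delta^2 ,
$$
so $\limsup\EE\,V(\Delta_N)\le\delta/(2\mu)$. We conclude with $\Delta^2\le2r^2+2V(\Delta)$.
\end{proof}

\section{Proof of theorem~\ref{thm:two}}\label{sec:prooftwo}

We establish (A), and then (B) with $r=O(\epsilon)$ and $\mu$ independent of $\epsilon$.

\subsection{Step 1: the non-jumping system}

Write $\psi=e^{i\Delta t/2}\big(y\ket g-x\ket e\big)$, and set $\lambda=\frac12+i\Delta$ and $f=\bar v\cos(\omega t)+i\bar u$. Equation~\eqref{eq:psi} becomes
\begin{equation}\label{eq:xytwo}
x'=-\lambda x+fy,\qquad y'=-f^*x ,
\end{equation}
and the density of $\tau$ is $|x|^2=-P'$. If $x=0$ on an interval, then $fy=0$ there, so $y=0$ because $\bar u\neq0$. This is (A).

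The ratio $q=x/y$ satisfies~\eqref{eq:disc} with $G=f+f^*q^2$, and $q=0$ after a jump. Take $R=4(\bar u+\bar v)$, which is less than $1$ for small $\epsilon$. On $|q|=R$ we have $|G|\le\frac R4(1+R^2)<\frac R2$. Hence $|x(s)|\le R=O(\epsilon)$ for every reachable state.

\subsection{Step 2: the mean correction}

The equation $\beta'=-\lambda\beta+f$ has the periodic solution
$$
\beta=\frac{i\bar u}{\lambda}+\bar v\,\frac{\lambda\cos(\omega t)+\omega\sin(\omega t)}{\lambda^2+\omega^2},
$$
and $\beta=O(\epsilon)$ since $|\lambda|$ and $|\lambda\pm i\omega|$ are at least $\frac12$. By~\eqref{eq:xytwo}, the difference $\zeta=x-\beta y$ satisfies $\zeta'=-\lambda\zeta+\beta f^*x$. We apply variation of constants and Young's inequality in $L^2(s,\infty)$. As $\|x\|_2=1$, this gives
$$
\|\zeta\|_2\le|\zeta(s)|+2\|\beta f^*x\|_2=O(\epsilon).
$$
From $|\beta|^2P=|x-\zeta|^2+|\beta x|^2$ and the Cauchy--Schwarz inequality, we deduce
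\begin{equation}\label{eq:L1}
\int\big|\,|x|^2-|\beta|^2P\,\big|=O(\epsilon).
\end{equation}

Let $\avg{\cdot}$ denote the average over a period, and put $m=\avg{|\beta|^2\sin(\omega t)}/\avg{|\beta|^2}\in[-1,1]$. The function $(\sin(\omega t)-m)|\beta|^2$ has zero average. Its primitive $W$ vanishing at $s$ is therefore periodic, and $W=O(\epsilon^2)$. By~\eqref{eq:L1} and one integration by parts,
\begin{equation}\label{eq:meantwo}
\EE\sin(\omega\tau)-m=\int(\sin(\omega t)-m)|x|^2=\int W'P+O(\epsilon)=\int W|x|^2+O(\epsilon)=O(\epsilon).
\end{equation}

Only the product of the constant term and the sine term of $\beta$ contributes to the numerator of $m$:
$$
\avg{|\beta|^2\sin(\omega t)}=\bar u\bar v\omega\,\im\frac1{\lambda^*(\lambda^2+\omega^2)}
=\bar u\bar v\omega\,\frac{\Delta\,(\omega^2-\frac14-\Delta^2)}{|\lambda(\lambda^2+\omega^2)|^2}.
$$
We have $\omega^2-\frac14-C^2>0$, $\bar u\bar v\sim\epsilon^2$ and $\avg{|\beta|^2}=O(\epsilon^2)$. So there is $\mu>0$, independent of $\epsilon$, such that $\Delta m\ge2\mu\Delta^2$ for $|\Delta|\le C$. By~\eqref{eq:meantwo}, (B) holds with this $\mu$ and $r=K\epsilon$, for a large enough constant $K$. Lemma~\ref{lem:loop} yields the bound $2K^2\epsilon^2+\delta/\mu=O(\epsilon^2)$. \qed

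\section{Proof of theorem~\ref{thm:lam}}\label{sec:prooflam}

We establish (A), and then (B) with $r=O(\epsilon)$ and $\mu\sim\epsilon$.

\subsection{Step 1: the non-jumping system}

Set $h=\Delta\sin(2\alpha)$, $k=\Delta\cos(2\alpha)$ and $c=\cos(\omega t)$, so that $|h|,|k|<\frac12$. In the basis $(\ket b,\ket d)$, the matrix of $2H$ is $\left(\begin{smallmatrix}-k&h\\h&k\end{smallmatrix}\right)$. With $\psi=e^{-ikt/2}\big(y\ket d-ix\ket b\big)$, equation~\eqref{eq:psi} becomes
\begin{equation}\label{eq:xylam}
2x'=2ikx+hy-z,\qquad 2y'=-hx-\epsilon cz,\qquad\text{where } z=x+\epsilon cy ,
\end{equation}
and the density of $\tau$ is $|z|^2$. At a time when $c=z=0$, we have $x=0$ and $2z'=(h\pm2\epsilon\omega)y$. Since $\epsilon\omega$ is large, $z'$ cannot vanish there unless $\psi=0$. This proves (A).

Let $R=\max(\tan\alpha,\cot\alpha)$, so that $\sin(2\alpha)=2R/(1+R^2)$. The ratio $q=x/y$ has modulus $\cot\alpha$ at $\ket{g_1}$ and $\tan\alpha$ at $\ket{g_2}$. It satisfies~\eqref{eq:disc} with
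$$
G=\frac h2(1+q^2)+\frac{\epsilon c}2\,(q^2+\epsilon cq-1).
$$
On $|q|=R$ we get $|G|\le CR+O(\epsilon)<R/2$, because $C<\frac12$. Hence every reachable state satisfies
\begin{equation}\label{eq:dark}
|y(s)|^2\ge\frac1{1+R^2}.
\end{equation}

\subsection{Step 2: the mean correction}

Let $h\ne0$. Put $w=\re(xy^*)$, and let $M=\int P$ be the mean waiting time, which is finite by (A). We use two facts: the functions $x,y,z,x',y'$ are all $O(\sqrt P)$, and $\int|z|\sqrt P\le\sqrt M$ by the Cauchy--Schwarz inequality. The estimate comes from integrating three identities.

\emph{The waiting time.} By~\eqref{eq:xylam},
$$
2w'=h\,(P-2|x|^2)-2k\im(xy^*)-\re(zy^*)-\epsilon c\re(xz^*).
$$
Here $\im(xy^*)=\im(zy^*)$ and $|x|^2\le2|z|^2+2\epsilon^2P$. Therefore
$$
2w'=hP\,\big(1+O(\epsilon^2)\big)+O\big(|z|\sqrt P\big).
$$
Integration gives $|h|M=O(1+\sqrt M)$, and so
\begin{equation}\label{eq:M}
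1+M=O(1/h^2).
\end{equation}

\emph{The dark population.} By~\eqref{eq:xylam}, $(|y|^2)'=-hw-\epsilon c\re(zy^*)$. Integrating and using~\eqref{eq:M}, we obtain
\begin{equation}\label{eq:w}
h\int w=|y(s)|^2+O(\epsilon/|h|).
\end{equation}

\emph{The signal.} Expanding $|z|^2$ and using $2c^2=1+\cos(2\omega t)$, we find
$$
c|z|^2=\epsilon w+\cos(\omega t)|x|^2+\epsilon\cos(2\omega t)\,w+\epsilon^2c^3|y|^2 .
$$
The last term has integral $O(\epsilon^2M)$. The functions $|x|^2$ and $w$ are $O(P)$, and so are their derivatives. One integration by parts thus shows that the two oscillating terms have integrals $O((1+M)/\omega)$. Since $1/\omega\sim\epsilon^2$, it follows from~\eqref{eq:M} that
$$
\EE\cos(\omega\tau)=\int c|z|^2=\epsilon\int w+O(\epsilon^2/h^2).
$$

Multiplying by $h$ and inserting~\eqref{eq:w}, we arrive at
$$
\Delta\,\EE\,\xi(\tau)=h\,\EE\cos(\omega\tau)=\epsilon\,|y(s)|^2+O(\epsilon^2/|\Delta|).
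$$
Set $\mu=\epsilon/(2+2R^2)$. By~\eqref{eq:dark}, the first term on the right is at least $2\mu$. The second is at most $\mu$ in modulus when $|\Delta|\ge r=K\epsilon$, for a large enough constant $K$. Then $\Delta\,\EE\,\xi(\tau)\ge\mu\ge\mu\Delta^2$, which is (B). As $\delta\sim\epsilon^3$, lemma~\ref{lem:loop} yields the bound $2K^2\epsilon^2+\delta/\mu=O(\epsilon^2)$. \qed

\section{Concluding remark}

Both loops converge for the same reason: outside a zone of width $O(\epsilon)$, each jump pushes the detuning towards zero on average, whichever reachable state the atom starts from. The dead time and the missed photons only select which jumps are used. They affect the time between updates, but not the bound. Like its counterpart in~\cite{MR}, theorem~\ref{thm:lam} concerns the reduced model~\eqref{eq:lam} with $1/\omega\sim\epsilon^2$. We have not treated the full three-level dynamics, nor the slower modulation $1/\omega\sim\epsilon$ mentioned in a remark of that paper.

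\end{document}
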